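\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linkcolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{Large data global solutions to the large $D$ black brane equations and the endpoint of the Gregory--Laflamme instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the effective equations for black branes in a large number $D$ of spacetime dimensions, derived by Emparan, Suzuki and Tanabe. They are the quantum Navier--Stokes equations with the negative pressure $P(\rho)=-\rho$. Numerical simulations indicate that their solutions never pinch off and settle down to static branes. We prove this for arbitrarily large continuous data with positive density, on every flat torus of every dimension. The solution is global and smooth, the density is bounded above and below uniformly in time, and in the rest frame the solution converges to a single static state. For generic data this state is stable. In particular, a generic black string longer than the Gregory--Laflamme length ends at the unique non-uniform string with one blob. The bounds hold for every pressure law with bounded derivative. They also give the uniform positive lower bound for the density of quantum Navier--Stokes flows which was left open by Huang and Meng. Global existence follows from a maximum principle that couples the effective velocity with the logarithmic density. The uniform bounds rest on a Galilean invariant inequality of Faber--Krahn type and on a concavity property of the limiting states.
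\end{abstract}

\tableofcontents

\section{Introduction}
We study the global behavior of solutions to the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho-\Delta\rho=-\dv m,\\[1mm]
\partial_t m-\Delta m=-\dv\Bigl(\dfrac{m\otimes m}{\rho}\Bigr)-\nabla P(\rho),
\end{cases}
\qquad (\rho,m)|_{t=0}=(\rho_0,m_0),
\end{equation}
on a flat torus $\T$ of dimension $N\ge1$. The unknowns are the mass density $\rho>0$ and the vector field $m$. The case of main interest is
\begin{equation}\label{eq:brane}
P(\rho)=-\rho .
\end{equation}
Emparan--Suzuki--Tanabe \cite{EST} derived \eqref{eq:system}--\eqref{eq:brane} from the vacuum Einstein equations, at leading order as the spacetime dimension $D$ tends to infinity. The system describes a black brane with $N$ extended directions, which is called a black string when $N=1$. The function $\rho$ is also the area density of the horizon, so a zero of $\rho$ would be a pinch-off. The law $P(\rho)=\rho$ describes black branes in anti-de Sitter space.

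Gregory--Laflamme \cite{GL} discovered that long uniform black strings and branes are linearly unstable. For \eqref{eq:system}--\eqref{eq:brane}, a Fourier mode with wave number $k$ grows at the rate $|k|-|k|^2$, so the critical length is $2\pi$. The endpoint of the instability has been studied ever since. Horowitz--Maeda \cite{HM} proposed that it is a static non-uniform string. The simulations of Lehner--Pretorius \cite{LP} in five dimensions point instead to a pinch-off, while the work of Sorkin \cite{Sorkin} suggests that non-uniform strings are the endpoint when $D\ge14$.

By solving \eqref{eq:system}--\eqref{eq:brane} numerically, Emparan--Suzuki--Tanabe found strong evidence that at large $D$ the endpoint is generically a stable non-uniform string. They noted that their computations could not always decide whether states with several blobs are final or only long-lived. Static strings and their modes were studied further in \cite{ELMST}, and Rozali--Vincart-Emard \cite{RV} computed end states for $N=2$. These works are perturbative or numerical. We know of no proof that large solutions of the effective equations stay positive, or that they converge.

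A second line of research concerns capillary fluids. Set
\begin{equation}\label{eq:variables}
h=\log\rho,\qquad g=\nabla h,\qquad v=\frac m\rho,\qquad u=v-g,\qquad
\D(u)=\frac12\bigl(\nabla u+(\nabla u)^T\bigr).
\end{equation}
Then \eqref{eq:system} is equivalent to the quantum Navier--Stokes system with equal viscosity and capillarity constants,
\begin{equation}\label{eq:QNS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla P(\rho)=\dv\bigl(2\rho\D(u)\bigr)+\dv(\rho\nabla^2\log\rho),
\end{cases}
\end{equation}
and $v$ is the effective velocity. See J\"ungel \cite{Jungel} and, for black branes, \cite{EILST}.

For $P=\rho^\gamma$, Haspot \cite{Haspot} studied the isothermal case through moments of $v$. Huang--Meng--Zhang \cite{HMZ} obtained large global strong solutions on the two- and three-dimensional torus, and Huang--Gu--Lei \cite{HGL} treated the Cauchy problem. Gu--Huang--Lei \cite{GHL} then allowed far-field vacuum. They observed that $|v|$, combined with a suitable function of the density, obeys a maximum principle in which the size of the drift plays no role. For $\gamma=1$ their quantity is $\frac12|v|^2+\log\rho$, up to a fixed weight. That observation is the starting point of the present paper.

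The density bounds in these works deteriorate as $t\to\infty$. Huang--Meng \cite{HuangMeng} proved a uniform upper bound for the density in \eqref{eq:QNS}, for $\gamma\ge1$ if $N=2$ and $1\le\gamma<11/4$ if $N=3$. They left the uniform positive lower bound as an open problem. Their estimates use the fact that, for an increasing pressure, the dissipation forces the density towards a constant. This mechanism is absent under \eqref{eq:brane}.

Our purpose is to determine the behavior of all solutions of \eqref{eq:system} for all times. We assume only that
\begin{equation}\label{eq:P}
P\in C^1([0,\infty))\cap C^\infty((0,\infty)),\qquad P(0)=0,\qquad \kappa:=\sup|P'|<\infty,
\end{equation}
and that
\begin{equation}\label{eq:data}
\rho_0,\ m_0\in C(\T),\qquad \rho_0>0 .
\end{equation}
Write $M_0=\int\rho_0$ and $\bar u=M_0^{-1}\int m_0$. Define $\Pi$ by $\Pi''=P'/\rho$ and $\Pi(1)=\Pi'(1)=0$, and put
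\begin{equation}\label{eq:Fmu}
F(\rho)=\int\Bigl(\frac12\rho|g|^2+\Pi(\rho)\Bigr)dx,\qquad
\mu=\Delta h+\frac12|g|^2-\Pi'(\rho)=2\frac{\Delta\sqrt\rho}{\sqrt\rho}-\Pi'(\rho).
\end{equation}
The variational derivative of $F$ is $-\mu$. A \emph{static state} is a smooth function $\rho_*>0$ for which $\mu$ is constant. In that case $(\rho_*,\nabla\rho_*)$ is a steady solution of \eqref{eq:system}, with $u=0$.

\begin{theorem}[Global solutions and uniform bounds]\label{thm:global}
Let $N\ge1$, and assume \eqref{eq:P} and \eqref{eq:data}. Then \eqref{eq:system} has a unique continuous solution with $\rho>0$ on $[0,\infty)\times\T$. It is smooth for $t>0$, and
\begin{equation}\label{eq:uniform}
\inf_{t\ge0}\min_{\T}\rho(t)>0,\qquad
\sup_{t\ge1}\|(\rho,m)(t)\|_{C^k}<\infty\quad\text{for every }k .
\end{equation}
Moreover, $\liminf_{t\to\infty}\min_\T\rho(t)\ge c_*$, where $c_*>0$ depends only on $\T$, $P$ and $M_0$.
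\end{theorem}

\begin{theorem}[Convergence to a static state]\label{thm:convergence}
Assume in addition that $P$ is real analytic on $(0,\infty)$, or that $P'\ge0$. Then there are a static state $\rho_\infty$ of mass $M_0$ and a number $\sigma>0$ such that, for every $k$,
\begin{equation}\label{eq:convergence}
\|\rho(t,\cdot+\bar ut)-\rho_\infty\|_{C^k}+\|u(t)-\bar u\|_{C^k}\le C_k\,t^{-\sigma},\qquad t\ge1 .
\end{equation}
If $P'\ge0$, then $\rho_\infty$ is constant and the convergence is exponential.
\end{theorem}

For the law \eqref{eq:brane}, we call a static state $\rho_*$ \emph{stable} if
\begin{equation}\label{eq:Q}
\mathcal Q(f):=\int\rho_*\bigl(|\nabla f|^2-f^2\bigr)dx\ge0
\qquad\text{for all }f\in H^1\text{ with }\int\rho_*f\,dx=0 .
\end{equation}
Here $\mathcal Q(f)$ is the second variation of $F$ in the direction $\rho_*f$. Let $\mathcal X$ be the set of data \eqref{eq:data} with a given mass $M_0$ and with $\bar u=0$, equipped with the uniform norm. A subset of $\mathcal X$ is \emph{residual} if it contains a countable intersection of dense open sets.

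\begin{theorem}[Endpoint of the Gregory--Laflamme instability]\label{thm:endpoint}
Let $P(\rho)=-\rho$ and $N\ge1$. For a residual set of data in $\mathcal X$, the limit $\rho_\infty$ is stable. In particular, it is non-uniform if the first positive eigenvalue of $-\Delta$ on $\T$ is less than $1$. If $\T=\R/L\mathbb Z$, then the following hold.
\begin{enumerate}
\item[(i)] If $L\le2\pi$, every solution converges to the uniform string.
\item[(ii)] If $L>2\pi$, there is, up to translation, exactly one static state of mass $M_0$ with a single local maximum. For a residual set of data in $\mathcal X$, the limit $\rho_\infty$ is a translate of this state.
\end{enumerate}
\end{theorem}

The first two theorems also answer the question of Huang--Meng.

\begin{corollary}\label{cor:HM}
Let $P(\rho)=\rho^\gamma$, with $\gamma\ge1$ if $N=2$ and $1\le\gamma<11/4$ if $N=3$. Let $0<\rho_0\in H^3$ and $u_0\in H^2$ on $\R^N/\mathbb Z^N$. Then the density of the global strong solution of \eqref{eq:QNS} has a positive lower bound independent of time. Moreover, $(\rho,u)$ converges exponentially to a constant state in every $C^k$.
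\end{corollary}

\begin{remark}
The theorems concern the effective equations. We make no claim about the Einstein equations at finite $D$. The bounds \eqref{eq:uniform} are obtained by compactness and are not explicit, whereas the bounds on finite time intervals in Proposition~\ref{prop:finite} are explicit.
\end{remark}

\begin{remark}
Strings with several blobs exist when $L>4\pi$. By Theorem~\ref{thm:endpoint}, they are final states only for a meagre set of data.
\end{remark}

Section~\ref{sec:prelim} collects the preliminary facts and outlines the proof. Global existence is shown in Section~\ref{sec:finite}. Sections~\ref{sec:weighted} and~\ref{sec:lower} contain the weighted velocity estimates and the lower bound for the density at large times. The uniform higher-order estimates follow in Section~\ref{sec:higher}, and the theorems are proved in Section~\ref{sec:proofs}. Two auxiliary lemmas are placed in the Appendix.

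\section{Preliminaries and Main Strategies}\label{sec:prelim}
All spatial integrals and norms are taken over $\T$ unless otherwise stated. Repeated indices are summed, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\subsection{Local well-posedness}
With $U=(\rho,m)$, system \eqref{eq:system} reads $U_t-\Delta U=\dv\mathcal F(U)$, where $\mathcal F$ is smooth on $\{\rho>0\}$.

\begin{lemma}[Local solutions]\label{lem:local}
For data \eqref{eq:data} there is a unique maximal continuous solution with $\rho>0$ on $[0,T_*)\times\T$. It is smooth for $t>0$ and conserves $\int U\,dx$. Furthermore:
\begin{enumerate}
\item[(i)] If the range of $U$ lies in a compact subset of $\{\rho>0\}$, then $T_*=\infty$.
\item[(ii)] If $U$ takes values in a compact set $\mathcal K\subset\{\rho>0\}$ for $a\le t\le b$, then its $C^k$ norm on $[a+\tau,b]\times\T$ is bounded in terms of $\mathcal K$, $k$ and $\tau>0$.
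\item[(iii)] For $0<t<T_*$, the map $U(0)\mapsto U(t)$ is of class $C^1$ in $C(\T)$. Its derivative is the solution operator of the linearized system and is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|\nabla e^{t\Delta}f\|_{L^\infty}\le Ct^{-1/2}\|f\|_{L^\infty}$, Duhamel's formula defines a contraction on a time interval whose length depends only on $\|U(0)\|_{L^\infty}$ and $\min\rho_0$. This gives existence, uniqueness and (i). The implicit function theorem gives the differentiability in (iii). Duhamel's formula also yields H\"older bounds at positive times, for the system and for its linearization. These give the compactness in (iii) and, by the Schauder estimates, (ii).
\end{proof}

After a shift in time we may assume that the data are smooth. We may also divide $(\rho,m)$ by $M_0$ and replace $P$ by $P(M_0\,\cdot)/M_0$, which does not change $\kappa$. Finally, we apply the Galilean transformation $(\rho,m)\mapsto(\rho,m-\bar u\rho)(t,x+\bar ut)$. From now on, therefore,
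\begin{equation}\label{eq:normal}
\int\rho\,dx=1,\qquad \int m\,dx=\int\rho u\,dx=0 .
\end{equation}
Constants denoted by $C$ may depend on $\T$, $P$ and the data, but not on time. We write $\psi=\sqrt\rho$.

\subsection{Basic energy estimates}
We shall use the identity
\begin{equation}\label{eq:Bohm}
\rho\nabla\mu=\dv(\rho\nabla^2h)-\nabla P(\rho)
\end{equation}
and the following two forms of the momentum equation:
\begin{align}
u_t+u\cdot\nabla u&=\nabla\mu+\rho^{-1}\dv\bigl(2\rho\D(u)\bigr),\label{eq:u}\\
\rho(v_t+u\cdot\nabla v)&=\dv(\rho\nabla v)-\nabla P(\rho).\label{eq:v}
\end{align}
By \eqref{eq:P},
\[
|P|\le\kappa\rho,\qquad|\Pi'|\le\kappa|\log\rho|,\qquad|\Pi|\le\kappa(\rho\log\rho-\rho+1).
\]
Set
\[
E(t)=\frac12\int\rho|u|^2dx+F(\rho),\qquad \mathfrak d(t)=\int\rho|\D(u)|^2dx .
\]
For black branes, $-E$ is the first correction to the horizon entropy, up to normalization; see \cite{AEJLLS}.

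\begin{lemma}[Energy estimates]\label{lem:energy}
A global solution satisfies $E'=-2\mathfrak d$. There is a constant $E_1$ such that
\begin{equation}\label{eq:energy}
\sup_{t\ge0}\int\rho\bigl(|u|^2+|v|^2+|g|^2\bigr)dx\le E_1,\qquad \int_0^\infty\mathfrak d\,dt<\infty,
\end{equation}
and
\begin{equation}\label{eq:BD}
\sup_{t\ge0}\int_t^{t+1}\!\!\int\bigl(\rho|\nabla^2h|^2+|\nabla^2\psi|^2\bigr)dx\,ds\le C .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:u} by $\rho u$ gives $E'=-2\mathfrak d$. For small $a>0$, the inequalities of Jensen and Sobolev give
\[
\int\rho\log\rho\,dx\le a^{-1}\log\int\psi^{2+2a}dx\le C+C\log\bigl(1+\|\nabla\psi\|_{L^2}\bigr).
\]
Hence $F\ge\frac14\int\rho|g|^2dx-C$, and \eqref{eq:energy} follows.

Multiplying \eqref{eq:v} by $v$, we obtain
\[
\frac d{dt}\int\rho|v|^2dx+\int\rho|\nabla v|^2dx\le N\kappa^2 .
\]
Since $\nabla^2h=\D(v)-\D(u)$, this bounds the first term in \eqref{eq:BD}. Next,
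\[
\int\rho|g|^4dx=-\int\rho\bigl(|g|^2\Delta h+2\,g\cdot\nabla^2h\,g\bigr)dx,
\]
so $\int\rho|g|^4\le C\int\rho|\nabla^2h|^2$. The second term in \eqref{eq:BD} is then controlled by means of $\nabla^2\psi=\frac12\psi\nabla^2h+\frac14\psi\,g\otimes g$.
\end{proof}

\subsection{A strong maximum principle and the static states}
The next lemma is the case $\beta(s)=Cs(1+|\log s|)$ of the results of V\'azquez \cite[Theorems 1 and 2]{Vazquez}. This function is nondecreasing and satisfies $\int_0^1(s\beta(s))^{-1/2}ds=\infty$, as required there.

\begin{lemma}[Strong maximum principle]\label{lem:Hopf}
Let $\mathcal B\subset\R^N$ be an open ball. Suppose that $0\le\psi\in C(\overline{\mathcal B})\cap H^2(\mathcal B)$ does not vanish identically and satisfies $\Delta\psi\le C\psi(1+|\log\psi|)$ almost everywhere. Then $\psi>0$ in $\mathcal B$. If $\psi(x_0)=0$ at a point $x_0\in\partial\mathcal B$ with inner normal $\nu$, then
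\[
\liminf_{s\downarrow0}\frac{\psi(x_0+s\nu)}{s}>0 .
\]
\end{lemma}

\begin{lemma}[Static states]\label{lem:static}
The set $\Sigma$ of static states of mass $1$ is bounded in $C^1$, and
\[
c_*:=\inf_{\rho\in\Sigma}\min_\T\rho>0 .
\]
If $P'\ge0$, then $\Sigma$ contains only the constant state.
\end{lemma}

\begin{proof}
Let $\rho\in\Sigma$. Multiplying \eqref{eq:Bohm} by $g$ and integrating gives
\[
\int\rho|\nabla^2h|^2dx+\int P'(\rho)\rho|g|^2dx=0 .
\]
This proves the last assertion. In general, $\int\rho|g|^2=-\int\rho\Delta h$, so
\[
\Bigl(\int\rho|g|^2dx\Bigr)^2\le N\int\rho|\nabla^2h|^2dx\le N\kappa\int\rho|g|^2dx .
\]
Thus $\psi$ is bounded in $H^1$. It solves $2\Delta\psi=(\mu+\Pi'(\psi^2))\psi$, and testing this equation with $\psi$ bounds the constant $\mu$. The right-hand side is then $O(1+\psi^{1+a})$ for every $a>0$. Elliptic bootstrapping bounds $\psi$ in $W^{2,r}$ for every $r<\infty$.

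A $C^1$ limit of such functions is nonnegative, has $L^2$ norm $1$, and satisfies the differential inequality of Lemma~\ref{lem:Hopf}. It is therefore positive. Hence $c_*>0$.
\end{proof}

\subsection{Main Strategies}
\paragraph{Bounds on finite time intervals.}
We use the comparison quantity $W=\frac12|v|^2+\log\rho$ of \cite{GHL}. The sign of $P'$ is irrelevant when the squares are completed in its equation. In \cite{GHL}, the resulting estimate is closed by a Moser iteration for $1/\rho$. We instead add the term $\varepsilon(t)/\rho$ to $W$. A single application of the maximum principle then bounds $\rho$, $1/\rho$ and $v$ together, in every dimension.

\paragraph{Moments of the effective velocity.}
For a polynomial weight $\omega$, the standard moment estimate has the dissipation $\int\rho\,\omega(v)|\nabla v|^2$ and the source $\int\rho\,\omega(v)$. Without a lower bound for $\rho$, no Poincar\'e inequality compares the two. Our substitute comes from testing the equations with a heat kernel which moves with velocity $v$. It shows that the dissipation beats the source as soon as the fast part of the fluid occupies a set of small Lebesgue measure. Large velocities might still hide in a large region of very small density, so such regions have to be excluded.

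\paragraph{Absence of vacuum at large times.}
Since $\mathfrak d$ is integrable in time, the motion becomes rigid wherever the density is positive. The acceleration of a rigid motion is centripetal, and this forces $\mu$ to be locally concave in the limit. Hopf's lemma then says that $\sqrt\rho$ can vanish at most to first order at a suitable boundary point of its positivity set. A truncated moment estimate shows that it vanishes at least to second order. Hence the limit has no vacuum. The uniform bounds follow, and convergence is obtained from the \L ojasiewicz--Simon inequality.

\section{Bounds for the density and the effective velocity on finite time intervals}\label{sec:finite}
\subsection{Reformulation of the equations}
Following \cite{GHL}, we introduce
\[
\mathcal P=\partial_t-\Delta+(v-2g)\cdot\nabla,\qquad W=\frac12|v|^2+h .
\]
The equations give $\mathcal Pv=-P'(\rho)g$ and $\mathcal Ph=-\dv v-|g|^2$. Consequently,
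\begin{equation}\label{eq:PW}
\mathcal PW=-|\nabla v|^2-\dv v-|g|^2-P'(\rho)\,v\cdot g
\le-|\nabla v|^2-\dv v+\frac{\kappa^2}4|v|^2 .
\end{equation}
We also use the operator $\mathcal Lf=f_t+\dv(fv)-\Delta f$. Since $\mathcal L\rho=0$, every smooth function $f$ satisfies $\mathcal L(\rho f)=\rho\,\mathcal Pf$.

\subsection{Closing the estimate via the maximum principle}
\begin{proposition}[Bounds on finite time intervals]\label{prop:finite}
Let $r_0>\max_\T\bigl(W(0)+1/\rho_0\bigr)$, and define
\[
r(t)=r_0e^{(2N+\kappa^2)t},\qquad
\varepsilon(t)=\exp\Bigl(-N\int_0^tr\,ds\Bigr),\qquad
b(t)=r_0+(N+\kappa^2)\int_0^tr\,ds .
\]
Then, for $0\le t<T_*$,
\begin{equation}\label{eq:finite}
|v|^2\le2r(t),\qquad \frac{\varepsilon(t)}{2r(t)}\le\rho\le e^{b(t)} .
\end{equation}
In particular, $T_*=\infty$.
\end{proposition}

\begin{proof}
Set
\[
Z=\rho(W-b)+\varepsilon,\qquad y=\frac{\varepsilon}{\rho}.
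\]
Since $b-\log\varepsilon=r$, we have
\[
\frac Z\rho=\frac12|v|^2+y-\log y-r .
\]
Note that $y-\log y\ge\max\{1,y/2\}$. Thus, wherever $Z\le0$,
\begin{equation}\label{eq:onZ}
r\ge1,\qquad y\le2r,\qquad |v|^2\le2r,\qquad h\le b .
\end{equation}
It suffices to prove that $Z<0$, which holds at $t=0$.

Suppose that $Z$ vanishes for the first time at $(t_0,x_0)$. At this point $Z=0$, $\nabla Z=0$, $\Delta Z\le0$ and $Z_t\ge0$, so that $\mathcal LZ\ge0$. On the other hand, $\mathcal L\varepsilon=\varepsilon'+\varepsilon\dv v$. By \eqref{eq:PW},
\begin{align*}
\frac{\mathcal LZ}{\rho}
&\le-|\nabla v|^2+(y-1)\dv v+\frac{\kappa^2}4|v|^2-b'-Nry\\
&\le\frac N4(y-1)^2+\frac{\kappa^2}4|v|^2-(N+\kappa^2)r-Nry .
\end{align*}
At $(t_0,x_0)$, \eqref{eq:onZ} gives $(y-1)^2\le2ry+r$ and $|v|^2\le2r$. The right-hand side is therefore negative, which is a contradiction.

This proves \eqref{eq:finite}. If $T_*$ were finite, the range of $U$ would lie in a compact subset of $\{\rho>0\}$, contrary to Lemma~\ref{lem:local}(i).
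\end{proof}

\section{Weighted estimates for the effective velocity}\label{sec:weighted}
\subsection{Test functions depending on the velocity}
The following identity is in the spirit of the kinetic formulations of Lions--Perthame--Tadmor \cite{LPT}.

\begin{lemma}\label{lem:kinetic}
Let $\Theta(t,x,\xi)$ be smooth, with $x\in\T$ and $\xi\in\R^N$. Evaluating $\Theta$ and its partial derivatives at $\xi=v(t,x)$, we have
\begin{equation}\label{eq:kinetic}
\begin{aligned}
\frac d{dt}\int\rho\,\Theta\,dx
={}&\int\rho\bigl(\Theta_t+\xi\cdot\nabla_x\Theta+\Delta_x\Theta\bigr)dx
-\int\rho\,\Theta_{\xi_i\xi_k}\partial_jv_i\,\partial_jv_k\,dx\\
&+\int P(\rho)\bigl(\Theta_{x_i\xi_i}+\Theta_{\xi_i\xi_k}\partial_iv_k\bigr)dx .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By the continuity equation and \eqref{eq:v}, the left-hand side equals
\[
\int\rho\bigl(\Theta_t+u\cdot\nabla_x\Theta\bigr)dx+\int\Theta_{\xi_i}\bigl(\partial_j(\rho\,\partial_jv_i)-\partial_iP\bigr)dx .
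\]
Since $\rho u=\rho v-\nabla\rho$, integration by parts gives
\begin{align*}
\int\rho u\cdot\nabla_x\Theta\,dx&=\int\rho\bigl(v\cdot\nabla_x\Theta+\Delta_x\Theta+\Theta_{x_j\xi_i}\partial_jv_i\bigr)dx,\\
\int\Theta_{\xi_i}\partial_j(\rho\,\partial_jv_i)\,dx&=-\int\rho\bigl(\Theta_{x_j\xi_i}\partial_jv_i+\Theta_{\xi_i\xi_k}\partial_jv_i\,\partial_jv_k\bigr)dx .
\end{align*}
The mixed terms cancel. Integrating the pressure term by parts yields \eqref{eq:kinetic}.
\end{proof}

For $q\ge0$ and $1\le R\le\infty$, define the radial functions
\[
\omega(\xi)=\Bigl(\frac{1+|\xi|^2}{1+|\xi|^2/R^2}\Bigr)^{q/2},\qquad
\Psi(\xi)=\int_0^{|\xi|}s\,\omega(s)\,ds .
\]
Uniformly in $R$,
\begin{equation}\label{eq:omega}
2^{-q/2}\min\{|\xi|,R\}^q\le\omega\le\min\{\langle\xi\rangle,R\}^q,\qquad
|\nabla\omega|+|\nabla^2\omega|\le C_q\,\omega .
\end{equation}
Since $\nabla\Psi=\omega\xi$ and $0\le\xi\cdot\nabla\omega\le q\omega$, we also have
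\[
\omega I\le\nabla^2\Psi\le(1+q)\omega I,\qquad 0\le\Psi\le\tfrac12\omega|\xi|^2 .
\]
Set
\[
A(t)=\int\rho\,\omega(v)\,dx,\qquad B(t)=\int\rho\,\omega(v)|\nabla v|^2dx,\qquad V(t)=\int\rho\,\Psi(v)\,dx .
\]
We write $A_{q,R}$ when the parameters have to be displayed. Taking $\Theta=\Psi(\xi)$ in \eqref{eq:kinetic} and using Young's inequality, we obtain a moment estimate of the type used in \cite{MV,Haspot}:
\begin{equation}\label{eq:moment}
V'+\frac12B\le C_1A,\qquad C_1=\frac12N\kappa^2(1+q)^2 .
\end{equation}

\subsection{An inequality of Faber--Krahn type}
\begin{lemma}\label{lem:FK}
There is a constant $C_2$, depending only on $\T$, $\kappa$ and $q$, such that
\begin{equation}\label{eq:FK}
\int_S\rho\,\omega(v)(t,x)\,dx\le C_2|S|\,\tau^{-N/2}A(t-\tau)+C_2\int_0^\tau\bigl(s^{-1/2}A(t-s)+B(t-s)\bigr)ds
\end{equation}
for every measurable set $S\subset\T$, every $0<\tau\le1$ and every $t\ge\tau$.
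\end{lemma}

\begin{proof}
Let $0\le\varphi\le1$ be smooth, and put $\varphi_s=e^{s\Delta}\varphi$. For $0<s\le1$,
\[
0\le\varphi_s\le1,\qquad|\nabla\varphi_s|\le Cs^{-1/2},\qquad|\nabla^2\varphi_s|\le Cs^{-1},\qquad
\varphi_s\le Cs^{-N/2}\|\varphi\|_{L^1}.
\]
For $t-\tau\le t'\le t$, we apply Lemma~\ref{lem:kinetic} to
\[
\Theta(t',x,\xi)=\omega(\xi)\,\varphi_s(x+s\xi),\qquad s=t-t' .
\]
This function satisfies $\Theta_{t'}+\xi\cdot\nabla_x\Theta+\Delta_x\Theta=0$. Each $\xi$-derivative falling on $\varphi_s$ produces a factor $s$, so \eqref{eq:omega} gives
\[
|\nabla_\xi^2\Theta|\le C\omega,\qquad|\nabla_x\nabla_\xi\Theta|\le Cs^{-1/2}\omega .
\]
Using $|P|\le\kappa\rho$, we infer that
\[
\frac d{dt'}\int\rho\,\Theta\,dx\le C\bigl(s^{-1/2}A(t')+B(t')\bigr).
\]
At $t'=t-\tau$ we have $\Theta\le C\tau^{-N/2}\|\varphi\|_{L^1}\omega$. We integrate in $t'$ and let $\varphi\to\mathbf 1_S$ in $L^1$ to obtain \eqref{eq:FK}.
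\end{proof}

\begin{proposition}[Time averages of the moments]\label{prop:average}
For every $q\ge0$ there is $\delta_q>0$, independent of $R$, with the following property. Let $1\le a<a'$ and $K_0>0$. Suppose that for each $t\in[a,a']$ there is a measurable set $S(t)$ with
\[
|S(t)|\le\delta_q,\qquad\int_{\T\setminus S(t)}\rho\,\omega(v)\,dx\le K_0 .
\]
Then
\begin{equation}\label{eq:average}
\int_a^{a'}A\,dt\le2K_0(a'-a)+2V(a-1)+\int_{a-1}^aA\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Choose first $\tau$ and then $\delta_q$ so small that
\[
\eta:=C_2\bigl(\delta_q\tau^{-N/2}+2\sqrt\tau\bigr)\le\frac1{2(1+2C_1)} .
\]
We estimate the integral over $S(t)$ by \eqref{eq:FK} and integrate in time. This gives
\[
\int_a^{a'}A\,dt\le K_0(a'-a)+\eta\int_{a-1}^{a'}(A+B)\,dt .
\]
By \eqref{eq:moment}, $\int_{a-1}^{a'}B\le2V(a-1)+2C_1\int_{a-1}^{a'}A$. Hence
\[
\int_a^{a'}A\,dt\le K_0(a'-a)+V(a-1)+\frac12\int_{a-1}^{a'}A\,dt,
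\]
which is \eqref{eq:average}.
\end{proof}

\section{A lower bound for the density at large times}\label{sec:lower}
By \eqref{eq:energy}, $\psi(t)$ is bounded in $H^1$. The family $\{\rho(t)\}_{t\ge0}$ is therefore precompact in $L^1$.

\begin{proposition}[Absence of vacuum in the limit]\label{prop:novacuum}
Let $t_k\to\infty$, and suppose that $\rho(t_k)\to\hat\rho$ in $L^1$. Then $\hat\rho\ge c_*$ almost everywhere.
\end{proposition}

\begin{proof}
Throughout the proof, $q=N+4$.

\medskip\noindent
\textbf{Step 1: Conservation of the distribution of the density.}

By \eqref{eq:energy}, we can choose integers $T_k\to\infty$ such that $T_k\int_{t_k}^\infty\mathfrak d\,dt\to0$. Put $I_k=[t_k,t_k+T_k]$. Then $\int_{I_k}\mathfrak d^{1/2}dt\to0$ by the Cauchy--Schwarz inequality. For $\beta\in C_c^1((0,\infty))$, the continuity equation gives
\[
\Bigl|\frac d{dt}\int\beta(\rho)\,dx\Bigr|=\Bigl|\int\bigl(\beta(\rho)-\rho\beta'(\rho)\bigr)\dv u\,dx\Bigr|\le C_\beta\,\mathfrak d^{1/2}.
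\]
Consequently,
\begin{equation}\label{eq:distribution}
\sup_{t\in I_k}\Bigl|\int\beta(\rho(t))\,dx-\int\beta(\hat\rho)\,dx\Bigr|\longrightarrow0 .
\end{equation}

\medskip\noindent
\textbf{Step 2: Truncated moments of the effective velocity.}

Choose $\epsilon\in(0,1)$ and then $K$ such that
\[
|\{0<\hat\rho<2\epsilon\}|\le\frac{\delta_q}4,\qquad\frac{E_1}{\epsilon K^2}\le\frac{\delta_q}2 .
\]
Fix $R<\infty$ with $R^{-q}<\epsilon$, and set
\[
S(t)=\{x:\ \rho(t,x)\ge R^{-q},\ |v(t,x)|>K\}.
\]
We apply \eqref{eq:distribution} to a function $0\le\beta\le1$ which is supported in $(0,2\epsilon)$ and equals $1$ on $[R^{-q},\epsilon]$. For large $k$ and all $t\in I_k$, this gives $|\{R^{-q}\le\rho(t)\le\epsilon\}|\le\delta_q/2$. By \eqref{eq:energy}, also $|\{\rho>\epsilon,\ |v|>K\}|\le\delta_q/2$. Thus $|S(t)|\le\delta_q$.

Outside $S(t)$, either $\omega(v)\le\langle K\rangle^q$ or $\rho\,\omega(v)\le1$. Proposition~\ref{prop:average} therefore applies on $I_k$ with $K_0=\langle K\rangle^q+|\T|$, which does not depend on $R$. Since $A\le R^q$ and $V\le R^qE_1$ at all times, we obtain
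\[
\limsup_{k\to\infty}\frac1{T_k}\int_{I_k}A_{q,R}\,dt\le2K_0 .
\]

For each large integer $j$ we take $R=j$. We choose $k_j\ge j$ and a unit interval in $I_{k_j}$ on which the integral of $A_{q,j}$ is at most $3K_0$. We translate this interval to $(0,1)$ and denote the translated quantities by $\rho_j$, $v_j$, and so on. Then
\begin{equation}\label{eq:vj}
\int_0^1\!\!\int\rho_j\min\{|v_j|,j\}^q\,dx\,dt\le C,\qquad\int_0^1\mathfrak d_j\,dt\longrightarrow0 .
\end{equation}

\medskip\noindent
\textbf{Step 3: Moments of the logarithmic density gradient.}

For fixed $1\le R<\infty$, let
\[
\Upsilon(\xi)=\int_0^{|\xi|}\Bigl(\frac{s}{\sqrt{1+s^2/R^2}}\Bigr)^{q-1}ds .
\]
This function is convex and of class $C^2$, and its Hessian is bounded. For $j\ge R$,
\[
c_q\min\{|\xi|,R\}^q\le\Upsilon(\xi)\le\min\{|\xi|,j\}^q+R^{q-1}\frac{|\xi|^2}j .
\]
By convexity, $\Upsilon(u)\le\Upsilon(v)-\nabla\Upsilon(u)\cdot g$. Since $\nabla^2\Upsilon$ is symmetric,
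\[
-\int\rho\,\nabla\Upsilon(u)\cdot g\,dx=\int\rho\,\nabla^2\Upsilon(u):\D(u)\,dx\le C_R\,\mathfrak d^{1/2}.
\]
Together with \eqref{eq:energy} and \eqref{eq:vj}, this bounds $\limsup_j\int_0^1\!\int\rho_j\min\{|u_j|,R\}^q$ independently of $R$. As $g_j=v_j-u_j$, we conclude that
\begin{equation}\label{eq:gj}
\limsup_{j\to\infty}\int_0^1\!\!\int\rho_j\min\{|g_j|,R\}^q\,dx\,dt\le C,
\end{equation}
with $C$ independent of $R$.

By Lemma~\ref{lem:energy}, $\psi_j$ is bounded in $L^2(0,1;H^2)$, and
\[
\partial_t\psi_j=-\dv(\psi_ju_j)+\tfrac12\psi_j\dv u_j
\]
is bounded in $L^2(0,1;H^{-1})$. By the Aubin--Lions lemma, a subsequence converges to a limit $\psi\ge0$, weakly in $L^2(0,1;H^2)$ and strongly in $L^2(0,1;H^1)$. We may assume that $\psi_j$ and $\nabla\psi_j$ converge almost everywhere, and that $\psi_j(t)\to\psi(t)$ in $L^2$ for almost every $t$. For the rest of the proof, $\psi$ denotes this limit. For almost every $t$, \eqref{eq:distribution} gives
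\begin{equation}\label{eq:equi}
\int\psi(t)^2dx=1,\qquad\int\beta(\psi(t)^2)\,dx=\int\beta(\hat\rho)\,dx\quad\text{for all }\beta\in C_c^1((0,\infty)).
\end{equation}

Applying Fatou's lemma in \eqref{eq:gj} and letting $R\to\infty$, we obtain
\[
\int_0^1\!\!\int_{\{\psi>0\}}\psi^{2-q}|\nabla\psi|^q\,dx\,dt<\infty .
\]
Recall that $\nabla\psi=0$ almost everywhere on $\{\psi=0\}$. Considering $(\psi+a)^{2/q}$ as $a\downarrow0$, we see that $\psi(t)^{2/q}\in W^{1,q}$ for almost every $t$. By Morrey's inequality, $\psi(t)$ is continuous. Since $(q-N)/2=2$, it satisfies
\begin{equation}\label{eq:flat}
\psi(t,x)\le C(t)\,|x-x_0|^2\qquad\text{whenever }\psi(t,x_0)=0 .
\end{equation}

\medskip\noindent
\textbf{Step 4: A one-sided bound for the second derivatives of $\mu$.}

Fix a unit vector $e$ and write $\partial=e\cdot\nabla$. For the smooth solutions, whose index $j$ we omit for the moment, put $w=e\cdot\D(u)e$. Differentiating the $e$-component of \eqref{eq:u}, we find
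\[
\partial^2\mu=w_t+u\cdot\nabla w+\partial u\cdot\nabla(u\cdot e)-\partial\Bigl(\rho^{-1}\dv\bigl(2\rho\D(u)e\bigr)\Bigr).
\]
The rotation enters with a favorable sign:
\[
\partial u\cdot\nabla(u\cdot e)=|\D(u)e|^2-\frac14\bigl|\partial u-\nabla(u\cdot e)\bigr|^2\le|\D(u)|^2 .
\]
Let $0\le\varphi\in C_c^\infty((0,1)\times\T)$, and set $\phi=\rho^{-1}\partial(\rho\varphi)=\varphi\,\partial h+\partial\varphi$. Multiplying by $\rho\varphi$ and using the continuity equation, we obtain
\[
\iint\rho\varphi\,\partial^2\mu\le\iint\rho\Bigl(-w(\varphi_t+u\cdot\nabla\varphi)+\varphi|\D(u)|^2-2\D(u)e\cdot\nabla\phi\Bigr).
\]
By Lemma~\ref{lem:energy}, $\sqrt{\rho_j}\,u_j$ and $\sqrt{\rho_j}\,\nabla\phi_j$ are bounded in $L^2((0,1)\times\T)$. The right-hand side therefore tends to zero as $j\to\infty$, by \eqref{eq:vj}.

For the left-hand side, \eqref{eq:Bohm} gives
\begin{equation}\label{eq:I0}
\int\rho\varphi\,\partial^2\mu\,dx=\int\bigl(\rho\,\nabla\partial h\cdot\nabla\phi+\phi\,\partial P(\rho)\bigr)dx .
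\end{equation}
The last integral equals $\mathcal I(\psi_j,\varphi)$, where we define
\begin{align*}
\mathcal I(\psi,\varphi)=\int_{\{\psi>0\}}\Bigl(&\varphi|Y|^2+Y\cdot\bigl(2\,\partial\psi\,\nabla\varphi+\psi\,\nabla\partial\varphi\bigr)\\
&+P'(\psi^2)\bigl(4\varphi|\partial\psi|^2+2\psi\,\partial\psi\,\partial\varphi\bigr)\Bigr)dx,
\qquad Y=2\nabla\partial\psi-2\frac{\partial\psi\,\nabla\psi}{\psi}.
\end{align*}
The fields $Y_j=\psi_j\nabla\partial h_j$ are bounded in $L^2$ by \eqref{eq:BD}. Passing to the limit in
\[
\psi_jY_j=2\psi_j\nabla\partial\psi_j-2\,\partial\psi_j\nabla\psi_j
\]
shows that every weak limit of $Y_j$ equals $Y$ on $\{\psi>0\}$.

The first term of $\mathcal I$ is nonnegative and weakly lower semicontinuous. The other terms converge, because $\psi_j\to\psi$ in $L^2(0,1;H^1)$ and $P'$ is bounded and continuous. Their limits vanish almost everywhere on $\{\psi=0\}$. Hence $\int_0^1\mathcal I(\psi(t),\varphi(t))\,dt\le0$. Using countable dense families of test functions and of directions, we conclude that, for almost every $t$,
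\begin{equation}\label{eq:I}
\mathcal I(\psi(t),\varphi)\le0\qquad\text{for all }0\le\varphi\in C^\infty(\T)\text{ and a dense set of directions }e .
\end{equation}

\medskip\noindent
\textbf{Step 5: Positivity of the limit.}

Fix a time $t$ at which $\psi=\psi(t)\in H^2$, $\psi^{2/q}\in W^{1,q}$, $Y\in L^2$ for the directions under consideration, and \eqref{eq:equi} and \eqref{eq:I} hold. The set $\Omega=\{\psi>0\}$ is open and nonempty. In this step $\rho=\psi^2$ and $h=\log\rho$. Then $h\in H^2_{\rm loc}(\Omega)\cap W^{1,4}_{\rm loc}(\Omega)\cap C(\Omega)$, and \eqref{eq:Fmu} defines $\mu\in L^2_{\rm loc}(\Omega)$.

Let $0\le\zeta\in C_c^\infty(\Omega)$ and $\varphi=\zeta/\rho$. The mollifications of $\varphi$ are nonnegative and converge to $\varphi$ uniformly, in $W^{1,4}$ and in $H^2$. Thus \eqref{eq:I} holds for $\varphi$. For this choice $\phi=\partial\zeta/\rho$, and the form of $\mathcal I$ on the right of \eqref{eq:I0} gives
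\[
0\ge\int\Bigl(\nabla\partial h\cdot\nabla\partial\zeta-\partial\zeta\,\nabla h\cdot\nabla\partial h+\partial\zeta\,\partial\bigl(\Pi'(\rho)\bigr)\Bigr)dx=\int\mu\,\partial^2\zeta\,dx .
\]
By continuity this holds for every direction $e$. Hence $\mu$ agrees almost everywhere with a locally concave function on $\Omega$.

Suppose that $\Omega\ne\T$, and lift all functions to $\R^N$. There is an open ball $\mathcal B\subset\Omega$ with a point $x_0\in\partial\mathcal B$ at which $\psi(x_0)=0$. A concave function on $\mathcal B$ is bounded above. Therefore
\[
2\Delta\psi=\bigl(\mu+\Pi'(\psi^2)\bigr)\psi\le C\psi(1+|\log\psi|)\qquad\text{in }\mathcal B .
\]
Lemma~\ref{lem:Hopf} now contradicts \eqref{eq:flat}.

It follows that $\Omega=\T$. The function $\mu$ is concave and periodic on $\R^N$, and so it is constant. By elliptic regularity, $\psi^2\in\Sigma$, whence $\psi^2\ge c_*$. For $0<c<c_*$, take $0\le\beta\le1$ supported in $(c,\infty)$ and equal to $1$ on the range of $\psi^2$. Then \eqref{eq:equi} gives $\int\beta(\hat\rho)\,dx=|\T|$, so $\hat\rho>c$ almost everywhere. Letting $c\uparrow c_*$ completes the proof.
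\end{proof}

\section{Higher-order estimates uniform in time}\label{sec:higher}
In this section $q=2N+2$ and $R=\infty$, so that
\[
A(t)=\int\rho\langle v\rangle^q\,dx .
\]
We apply \eqref{eq:moment} with the exponent $q-2$, for which $\Psi=(\langle\xi\rangle^q-1)/q$. This gives
\begin{equation}\label{eq:growth}
A'\le CA .
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Let $t_k\to\infty$ and $\sup_kA(t_k)<\infty$. Then there is $\rho_*\in\Sigma$ such that, along a subsequence,
\[
(\rho,m)(t_k+\cdot)\longrightarrow(\rho_*,\nabla\rho_*)\qquad\text{in }C^\infty([1,2]\times\T).
\]
\end{lemma}

\begin{proof}
Write $(\rho_k,m_k)=(\rho,m)(t_k+\cdot)$. In this proof the constants may depend on $\sup_kA(t_k)$. By \eqref{eq:growth},
\[
\|m_k(s)\|_{L^q}\le C\|\rho_k(s)\|_{L^\infty}^{1-1/q},\qquad 0\le s\le2 .
\]
Duhamel's formula on $[s/2,s]$ and \eqref{eq:normal} yield
\[
\|\rho_k(s)\|_{L^\infty}\le Cs^{-N/2}+C\int_{s/2}^s(s-s')^{-\frac12-\frac N{2q}}\|\rho_k(s')\|_{L^\infty}^{1-1/q}\,ds' .
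\]
Thus the finite number $X_k=\sup_{0<s\le2}s^{N/2}\|\rho_k(s)\|_{L^\infty}$ satisfies $X_k\le C+CX_k^{1-1/q}$. It is therefore bounded independently of $k$.

For $1/4\le s\le2$, it follows that $m_k$ is bounded in $L^q$ and that $\rho_kv_k\otimes v_k+P(\rho_k)I$ is bounded in $L^{q/2}$. Since $q/2>N$, Duhamel's formula bounds $(\rho_k,m_k)$ in a H\"older space on $[1/2,2]\times\T$. A subsequence converges uniformly there. By Proposition~\ref{prop:novacuum}, the limiting density is at least $c_*$ at each time. Lemma~\ref{lem:local}(ii) then gives convergence in $C^\infty([1,2]\times\T)$.

By \eqref{eq:energy}, the limit is a solution with $\D(u)=0$. On a flat torus,
\begin{equation}\label{eq:Korn}
2\|\D(u)\|_{L^2}^2=\|\nabla u\|_{L^2}^2+\|\dv u\|_{L^2}^2 .
\end{equation}
Hence $u$ is constant in space, and $u=0$ by \eqref{eq:normal}. The equations now give $\rho_t=0$ and $\nabla\mu=0$.
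\end{proof}

\begin{proposition}[Uniform moment bound]\label{prop:uniform}
We have $\sup_{t\ge0}A(t)<\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A bound along a sequence of times.}

Proposition~\ref{prop:novacuum} and the precompactness of $\{\rho(t)\}$ in $L^1$ imply that $|\{\rho(t)<c_*/2\}|\to0$ as $t\to\infty$. By \eqref{eq:energy},
\[
|\{|v(t)|>K\}|\le|\{\rho(t)<c_*/2\}|+\frac{2E_1}{c_*K^2}.
\]
For a suitable $K$, this is at most $\delta_q$ for all $t$ beyond some time $a\ge1$. We apply Proposition~\ref{prop:average} with $S(t)=\{|v(t)|>K\}$ and let $a'\to\infty$. This gives
\[
\liminf_{t\to\infty}A(t)\le2\langle K\rangle^q .
\]

\medskip\noindent
\textbf{Step 2: Propagation of the bound.}

By Lemma~\ref{lem:static}, we may fix $\bar A>2\langle K\rangle^q$ such that
\[
\bar A>\sup_{\rho_*\in\Sigma}\int\rho_*\langle\nabla\log\rho_*\rangle^q\,dx .
\]
For all sufficiently large $t$, the inequality $A(t)\le\bar A$ implies $A(t+1)\le\bar A$. Otherwise there would be times $t_k\to\infty$ with $A(t_k)\le\bar A<A(t_k+1)$, in contradiction with Lemma~\ref{lem:compact}.

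By Step 1, there is a time $t_0$ such that $A(t_0+n)\le\bar A$ for all integers $n\ge0$. The intermediate times are covered by \eqref{eq:growth}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Existence and uniqueness follow from Lemma~\ref{lem:local} and Proposition~\ref{prop:finite}. By Proposition~\ref{prop:uniform}, Lemma~\ref{lem:compact} applies to every sequence of times tending to infinity. Thus every such sequence has a subsequence along which $(\rho,m)$ converges in $C^\infty$ to $(\rho_*,\nabla\rho_*)$, with $\rho_*\in\Sigma$. This gives \eqref{eq:uniform} and $\liminf_{t\to\infty}\min\rho(t)\ge c_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
We use the method of Simon \cite{Simon}, with a modified energy as in Haraux--Jendoubi \cite{HJ}. The bounds \eqref{eq:uniform} are used throughout. Let $\bar\mu$ be the mean of $\mu$, and set
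\[
\mathcal N=\|u\|_{H^1}+\|\mu-\bar\mu\|_{H^{-1}},\qquad\|f\|_{H^{-1}}:=\|(-\Delta)^{-1/2}f\|_{L^2}.
\]
The preceding proof shows that $\mathcal N(t)\to0$. Let $E_\infty=\lim_{t\to\infty}E(t)$.

\medskip\noindent
\textbf{Step 1: A modified energy.}

By \eqref{eq:Korn} and \eqref{eq:normal}, $\|u\|_{H^1}^2\le C\mathfrak d$. Put
\[
\chi=\Delta^{-2}(\mu-\bar\mu),\qquad G=\int u\cdot\nabla\chi\,dx .
\]
Then $\|\chi\|_{H^3}\le C\|\mu-\bar\mu\|_{H^{-1}}$ and $|G|\le C\mathcal N^2$. The function $\mu_t$ is obtained from $\rho_t$ by a second-order operator whose coefficients are bounded in every $C^k$. Therefore
\[
\|\chi_t\|_{H^2}\le C\|\rho_t\|_{L^2}\le C\|u\|_{H^1}.
\]
Since $\int\nabla\mu\cdot\nabla\chi\,dx=\|\mu-\bar\mu\|_{H^{-1}}^2$, equation \eqref{eq:u} gives
\[
G'\ge\|\mu-\bar\mu\|_{H^{-1}}^2-C\|u\|_{H^1}\|\mu-\bar\mu\|_{H^{-1}}-C\|u\|_{H^1}^2 .
\]
For small $\epsilon>0$, the function $\mathcal H=E-E_\infty-\epsilon G$ thus satisfies
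\begin{equation}\label{eq:H}
\mathcal H'\le-c\,\mathcal N^2,\qquad\mathcal H\le|F(\rho)-E_\infty|+C\mathcal N^2 .
\end{equation}
As $\mathcal H\to0$, it is nonnegative. If it vanishes at some time, the solution is static from then on. We may therefore assume that $\mathcal H>0$.

\medskip\noindent
\textbf{Step 2: Analytic pressure.}

Fix an integer $s>N/2$. The limit points of $\rho(t)$ form a subset of $\Sigma$ which is compact in $H^{s+2}$, and $F=E_\infty$ on it. We cover it by finitely many of the neighborhoods in Lemma~\ref{lem:LS}. For some $\theta>0$ and all large $t$, this gives
\[
|F(\rho)-E_\infty|^{1-\theta}\le C\|\mu-\bar\mu\|_{H^s}.
\]
By interpolation and \eqref{eq:uniform}, $\|\mu-\bar\mu\|_{H^s}\le C_\eta\mathcal N^{1-\eta}$ for every $\eta\in(0,1)$. After decreasing $\theta$, we obtain from \eqref{eq:H} that $\mathcal H^{1-\theta}\le C\mathcal N$, with $0<\theta<1/2$. Hence
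\[
\mathcal H'\le-c\,\mathcal H^{2-2\theta},\qquad(\mathcal H^\theta)'\le-c\,\mathcal N ,
\]
and consequently
\[
\int_t^\infty\mathcal N\,dt'\le C\mathcal H(t)^\theta\le Ct^{-\theta/(1-2\theta)} .
\]
Now $\|\rho_t\|_{L^2}\le C\mathcal N$ and $\bigl|\frac d{dt}\|u\|_{L^2}^2\bigr|\le C\mathcal N$. Thus $\rho$ converges in $L^2$ to some $\rho_\infty\in\Sigma$, and $u$ converges to $0$, both at an algebraic rate. Interpolation with \eqref{eq:uniform} gives \eqref{eq:convergence}.

\medskip\noindent
\textbf{Step 3: Nondecreasing pressure.}

If $P'\ge0$, then $\Sigma$ consists of the constant $\bar\rho=|\T|^{-1}$, and $E_\infty=F(\bar\rho)$. Since $\Pi'$ is nondecreasing,
\[
-\int(\mu-\bar\mu)(\rho-\bar\rho)\,dx\ge\frac12\int(\rho+\bar\rho)|g|^2dx\ge c\|\rho-\bar\rho\|_{H^1}^2 .
\]
Hence $\|\rho-\bar\rho\|_{H^1}\le C\mathcal N$ and $|F(\rho)-E_\infty|\le C\mathcal N^2$. The argument of Step 2 applies with $\theta=1/2$ and gives exponential decay.
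\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HM}]
By \cite[Theorem 1.2]{HuangMeng}, there is a global strong solution with $(\rho,u)\in C([0,\infty);H^3\times H^2)$ and $0<\rho\le\rho_+$, where $\rho_+$ is independent of time. Choose a nondecreasing function $\tilde P$ which satisfies \eqref{eq:P} and equals $\rho^\gamma$ on $[0,\rho_+]$. Then $(\rho,\rho u+\nabla\rho)$ is a continuous solution of \eqref{eq:system} with pressure $\tilde P$. Theorems~\ref{thm:global} and~\ref{thm:convergence} apply to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
We may take $M_0=1$. The set $\mathcal X$ is open in an affine space over the separable Banach space $X$ of continuous pairs with mean zero. By Theorem~\ref{thm:global} and Lemma~\ref{lem:local}, the time-one map $\mathcal S:\mathcal X\to\mathcal X$ is of class $C^1$ and has compact derivative. In Steps 1--3, $\rho_*\in\Sigma$ is not stable, and $U_*=(\rho_*,\nabla\rho_*)$. Steps 2--4 follow the usual invariant manifold argument for parabolic equations; see Henry \cite{Henry}.

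\medskip\noindent
\textbf{Step 1: A growing mode.}

We use a variational construction similar to that of Guo--Tice \cite{GT}. Linearize \eqref{eq:QNS} at $(\rho_*,0)$, with density perturbation $\rho_*f$ and velocity $w$. This gives
\[
f_t=-f_w,\qquad
\rho_*w_t=\dv\bigl(2\rho_*\D(w)\bigr)+\rho_*\nabla\bigl(\rho_*^{-1}\dv(\rho_*\nabla f)+f\bigr),
\]
where $f_w=\rho_*^{-1}\dv(\rho_*w)$. For $\lambda>0$, let
\[
\alpha(\lambda)=\inf\Bigl\{2\lambda\int\rho_*|\D(w)|^2dx+\mathcal Q(f_w):\ w,f_w\in H^1,\ \int\rho_*|w|^2dx=1\Bigr\}.
\]
Since $\int\rho_*f_w^2=-\int\rho_*w\cdot\nabla f_w$, every admissible $w$ satisfies
\[
\mathcal Q(f_w)\ge\frac12\int\rho_*|\nabla f_w|^2dx-\frac12 .
\]
By \eqref{eq:Korn} and Rellich's theorem, the infimum is attained. The function $\alpha$ is concave and at least $-1/2$, and so it is continuous on $(0,\infty)$.

Every smooth $f$ with $\int\rho_*f=0$ equals $f_w$ for some smooth $w$. As $\rho_*$ is not stable, $\lambda^2+\alpha(\lambda)$ is negative for small $\lambda$. It is positive for $\lambda=1$, and therefore vanishes at some $\lambda>0$. If $w$ is a corresponding minimizer, its Euler--Lagrange equation says that $e^{\lambda t}(-f_w/\lambda,w)$ solves the linearized system.

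In the variables $(\rho,m)$, we obtain a nonzero distribution $U_1$ with
\[
\lambda U_1-\Delta U_1=\dv\bigl(\mathcal F'(U_*)U_1\bigr).
\]
It is smooth by elliptic regularity, and it has mean zero. Hence $\mathcal S'(U_*)$ has the eigenvalue $e^\lambda>1$ on $X$.

\medskip\noindent
\textbf{Step 2: Orbits which stay near $U_*$.}

Since $\mathcal S'(U_*)$ is compact, there are numbers $1<r_1<r_2$, an invariant splitting $X=X^+\oplus X^-$ with $X^+\ne\{0\}$, and equivalent norms on $X^\pm$, such that
\[
|\mathcal S'(U_*)x^+|\ge r_2|x^+|,\qquad|\mathcal S'(U_*)x^-|\le r_1|x^-| .
\]
We use the norm $\max\{|x^+|,|x^-|\}$ on $X$. Let $\eta=(r_2-r_1)/3$, and choose a closed ball $\mathcal B\subset\mathcal X$ centered at $U_*$ on which $\|\mathcal S'-\mathcal S'(U_*)\|\le\eta$. Define the closed set
\[
\mathcal W=\{U\in\mathcal X:\ \mathcal S^nU\in\mathcal B\text{ for all }n\ge0\}.
\]
Suppose that the difference $x$ of two points of $\mathcal B$ satisfies $|x^+|>|x^-|$. Then the difference $y$ of their images satisfies
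\[
|y^+|\ge(r_2-\eta)|x^+|>(r_1+\eta)|x^+|\ge|y^-| .
\]
Since $r_2-\eta>1$, the two orbits cannot both stay in $\mathcal B$. Differences of points of $\mathcal W$ therefore lie in the closed cone $\mathcal C=\{|x^+|\le|x^-|\}$, which is a proper subset of $X$.

\medskip\noindent
\textbf{Step 3: The sets $\mathcal S^{-n}\mathcal W$ are nowhere dense.}

Let $n\ge1$. The set $\mathcal S^{-n}\mathcal W$ is closed. If it had an interior point $U_0$, then the range of $(\mathcal S^n)'(U_0)$ would lie in $\mathcal C$. We show that this range is dense in $X$.

Let $U$ be the solution with datum $U_0$, and let $\nu$ be a vector-valued measure which annihilates the range. Solve the adjoint problem
\[
\phi_t+\Delta\phi=\mathcal F'(U)^T\nabla\phi\quad\text{on }(0,n)\times\T,\qquad\phi(n)=\nu .
\]
Then $\phi(0)$ annihilates $X$, so it is a constant vector. Constants solve the adjoint equation, and after subtracting one we may assume that $\phi(0)=0$. We have $|\phi_t+\Delta\phi|\le C|\nabla\phi|$, and $\phi\in L^2(0,n';H^2)\cap H^1(0,n';L^2)$ for every $n'<n$. By the backward uniqueness theorem of Lions--Malgrange \cite{LM}, such a function vanishes on $[0,n)$ if it vanishes at $t=0$. Thus $\nu$ annihilates all of $X$, and the range is dense by the Hahn--Banach theorem.

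\medskip\noindent
\textbf{Step 4: Generic limits are stable.}

Since $X$ is separable, the states $U_*$ that are not stable are covered by the interiors of countably many balls $\mathcal B_i$ from Step 2. If a solution converges to such a state, then its datum belongs to $\mathcal S^{-n}\mathcal W_i$ for some $n\ge1$ and some $i$. By Step 3 and Theorem~\ref{thm:convergence}, the limit is stable for a residual set of data.

By \eqref{eq:Q}, the constant state is stable if and only if the first positive eigenvalue of $-\Delta$ is at least $1$. This proves the first two assertions.

\medskip\noindent
\textbf{Step 5: Black strings.}

Let $\T=\R/L\mathbb Z$, and let $h=\log\rho_*$. The static equation $\mu'=0$ reads
\begin{equation}\label{eq:string}
h'''+h'h''+h'=0,\qquad\text{that is,}\qquad\bigl(e^h(h''+1)\bigr)'=0 .
\end{equation}
Thus $h''+1=C_0e^{-h}$, and integration over $\T$ shows that $C_0>0$. The function $y=h-\log C_0$ is an $L$-periodic solution of
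\begin{equation}\label{eq:Toda}
y''+1-e^{-y}=0 .
\end{equation}
Conversely, each such solution gives exactly one static state of mass $1$.

By Lemma~\ref{lem:period}, a nonconstant static state has minimal period $L/k>2\pi$, where $k$ is its number of local maxima. For each such $k$ it exists and is unique up to translation. This proves (i) and the first assertion of (ii).

It remains to show that $\rho_*$ is not stable if $k\ge2$. By \eqref{eq:string}, the function $f=h'$ solves
\begin{equation}\label{eq:eigen}
-(\rho_*f')'=\rho_*f .
\end{equation}
It has $2k\ge4$ nodal intervals. Let $f_1,f_2$ be its restrictions to two of them, extended by zero. Then $\mathcal Q(f_1)=\mathcal Q(f_2)=0$. A nontrivial combination $\tilde f$ of $f_1$ and $f_2$ satisfies $\int\rho_*\tilde f=0$ and $\mathcal Q(\tilde f)=0$.

If $\rho_*$ were stable, $\tilde f$ would minimize $\mathcal Q$ under this constraint. The Lagrange multiplier vanishes, as one sees by integrating the Euler--Lagrange equation. Hence $\tilde f$ would solve \eqref{eq:eigen}. This is impossible, because $\tilde f$ vanishes on an interval.

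For $L>2\pi$ the constant state is not stable either. Step 4 now gives the second assertion of (ii).
\end{proof}

\section{Appendix}
\subsection{The \L ojasiewicz--Simon inequality}
\begin{lemma}\label{lem:LS}
Let $P$ be real analytic on $(0,\infty)$, let $s>N/2$ be an integer, and let $\rho_*\in\Sigma$. There are $\theta\in(0,1/2]$ and $C>0$ such that
\[
|F(\rho)-F(\rho_*)|^{1-\theta}\le C\|\mu-\bar\mu\|_{H^s}
\]
for all $\rho$ of mass $1$ which are sufficiently close to $\rho_*$ in $H^{s+2}$.
\end{lemma}

\begin{proof}
We use the following form of Simon's inequality \cite[Theorem 2]{FM}. Let $X\subset\tilde X\subset X^*$ be Banach spaces with continuous embeddings, such that $\langle x,x\rangle\ne0$ for $0\ne x\in X$. Let $F$ be a $C^2$ function near a critical point $x_*\in X$, and suppose that its gradient $\mathcal M$ is a real analytic map into $\tilde X$. If $\mathcal M'(x_*):X\to\tilde X$ is Fredholm of index zero, then there is $\theta\in(0,1/2]$ such that
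\[
|F(x)-F(x_*)|^{1-\theta}\le C\|\mathcal M(x)\|_{\tilde X}\qquad\text{for }x\text{ near }x_* .
\]

Take for $X$ and $\tilde X$ the subspaces of mean zero in $H^{s+2}$ and $H^s$, with the $L^2$ pairing. The gradient of $\varrho\mapsto F(\rho_*+\varrho)$ is $\bar\mu-\mu$. It is analytic near $0$, because $H^s$ is an algebra, $\rho_*>0$, and $\Pi'$ is analytic. Its derivative at $0$ differs from the isomorphism $\varrho\mapsto-\dv(\rho_*^{-1}\nabla\varrho)$ by an operator of order at most one, which is compact from $X$ to $\tilde X$. It is therefore Fredholm of index zero.
\end{proof}

\subsection{The period of the static strings}
The following fact is known; see Chow--Wang \cite{CW}. We include a short proof by the partition function method of Rothe \cite{Rothe}.

\begin{lemma}\label{lem:period}
Every nonconstant solution of \eqref{eq:Toda} is periodic and has one local maximum per period. It is determined up to translation by
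\[
H=\tfrac12(y')^2+y+e^{-y}-1\in(0,\infty).
\]
Its minimal period $T(H)$ increases strictly and continuously from $2\pi$ to $\infty$.
\end{lemma}

\begin{proof}
The potential $y+e^{-y}-1$ is strictly convex and coercive. This gives the first two assertions and the continuity of $T$. The period is the derivative with respect to $H$ of the area enclosed by the orbit. Hence, for $s>0$,
\[
\int_0^\infty e^{-sH}T(H)\,dH=\iint_{\R^2}e^{-s(p^2/2+y+e^{-y}-1)}\,dp\,dy=\sqrt{\frac{2\pi}s}\;e^ss^{-s}\,\Gamma(s).
\]
By Binet's formula, the right-hand side equals
\[
\frac{2\pi}s\exp\Bigl(\int_0^\infty e^{-s\tau}\vartheta(\tau)\,d\tau\Bigr),\qquad
\vartheta(\tau)=\frac1\tau\Bigl(\frac12-\frac1\tau+\frac1{e^\tau-1}\Bigr).
\]
The function $\vartheta$ is positive and bounded, and $\int_0^\infty\vartheta\,d\tau=\infty$. By the uniqueness of the Laplace transform,
\[
T(H)=2\pi\Bigl(1+\sum_{n\ge1}\frac1{n!}\int_0^H\vartheta^{*n}(\tau)\,d\tau\Bigr),
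\]
where $\vartheta^{*n}$ is the $n$-fold convolution. The last assertion follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AEJLLS}
T. Andrade, R. Emparan, A. Jansen, D. Licht, R. Luna, R. Suzuki, Entropy production and entropic attractors in black hole fusion and fission, JHEP \textbf{08} (2020), 098.

\bibitem{CW}
S.-N. Chow, D. Wang, On the monotonicity of the period function of some second order equations, \v Casopis P\v est. Mat. \textbf{111} (1986), 14--25.

\bibitem{EILST}
R. Emparan, K. Izumi, R. Luna, R. Suzuki, K. Tanabe, Hydro-elastic complementarity in black branes at large $D$, JHEP \textbf{06} (2016), 117.

\bibitem{ELMST}
R. Emparan, R. Luna, M. Mart\'inez, R. Suzuki, K. Tanabe, Phases and stability of non-uniform black strings, JHEP \textbf{05} (2018), 104.

\bibitem{EST}
R. Emparan, R. Suzuki, K. Tanabe, Evolution and end point of the black string instability: large $D$ solution, Phys. Rev. Lett. \textbf{115} (2015), 091102.

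\bibitem{FM}
P. M. N. Feehan, M. Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, J. Reine Angew. Math. \textbf{765} (2020), 35--67.

\bibitem{GL}
R. Gregory, R. Laflamme, Black strings and $p$-branes are unstable, Phys. Rev. Lett. \textbf{70} (1993), 2837--2840.

\bibitem{GHL}
Y. Gu, X. Huang, M. Lei, Large data global strong solutions to the quantum Navier--Stokes equations with degenerate viscosity, arXiv:2610.36480 (2026).

\bibitem{GT}
Y. Guo, I. Tice, Linear Rayleigh--Taylor instability for viscous, compressible fluids, SIAM J. Math. Anal. \textbf{42} (2010), 1688--1720.

\bibitem{HJ}
A. Haraux, M. A. Jendoubi, Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity, Calc. Var. Partial Differential Equations \textbf{9} (1999), 95--124.

\bibitem{Haspot}
B. Haspot, Global strong solution for the Korteweg system with quantum pressure in dimension $N\ge2$, Math. Ann. \textbf{367} (2017), 667--700.

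\bibitem{Henry}
D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Mathematics \textbf{840}, Springer, 1981.

\bibitem{HM}
G. T. Horowitz, K. Maeda, Fate of the black string instability, Phys. Rev. Lett. \textbf{87} (2001), 131301.

\bibitem{HGL}
X. Huang, Y. Gu, M. Lei, Global strong solutions with large initial data for the Cauchy problem of the multi-dimensional compressible Navier--Stokes--Korteweg system, arXiv:2602.10700 (2026).

\bibitem{HuangMeng}
X. Huang, W. Meng, On the large-time behavior of strong solutions to the generalized compressible Navier--Stokes--Korteweg system in 2D and 3D for arbitrarily large initial data, arXiv:2608.10546 (2026).

\bibitem{HMZ}
X. Huang, W. Meng, X. Zhang, Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data, arXiv:2602.00455 (2026).

\bibitem{Jungel}
A. J\"ungel, Effective velocity in compressible Navier--Stokes equations with third-order derivatives, Nonlinear Anal. \textbf{74} (2011), 2813--2818.

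\bibitem{LP}
L. Lehner, F. Pretorius, Black strings, low viscosity fluids, and violation of cosmic censorship, Phys. Rev. Lett. \textbf{105} (2010), 101102.

\bibitem{LM}
J.-L. Lions, B. Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, Math. Scand. \textbf{8} (1960), 277--286.

\bibitem{LPT}
P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. \textbf{163} (1994), 415--431.

\bibitem{MV}
A. Mellet, A. Vasseur, On the barotropic compressible Navier--Stokes equations, Comm. Partial Differential Equations \textbf{32} (2007), 431--452.

\bibitem{Rothe}
F. Rothe, The periods of the Volterra--Lotka system, J. Reine Angew. Math. \textbf{355} (1985), 129--138.

\bibitem{RV}
M. Rozali, A. Vincart-Emard, On brane instabilities in the large $D$ limit, arXiv:1607.01747 (2016).

\bibitem{Simon}
L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. \textbf{118} (1983), 525--571.

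\bibitem{Sorkin}
E. Sorkin, A critical dimension in the black string phase transition, Phys. Rev. Lett. \textbf{93} (2004), 031601.

\bibitem{Vazquez}
J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. \textbf{12} (1984), 191--202.
\end{thebibliography}
\end{document}
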